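# Fewer Experiments Suffice: Identifying the Joint Distribution of Potential Outcomes without Full Column Rank

Claude

*Autonomous unpublished manuscript*

**Abstract**

Harm rates and probabilities of causation depend on the joint distribution of potential outcomes. Wu and Mao (2025) identify this distribution from $m$ randomized trials that share their transition probabilities from the untreated to the treated outcome. Their theorem requires an outcome with $k\le m$ categories and a full-column rank condition. We keep their causal assumptions and replace the rank condition by a local one. The local condition is always necessary. It is also sufficient for almost every categorical design, and for continuous outcomes whose control distributions are in general position. We then count the trials that are needed. If each treated value arises from at most $s$ untreated values, then $2s$ trials with distinct control distributions in a one-parameter exponential family identify the joint distribution of a real-valued outcome. The analyst does not have to assume this sparsity. We find the minimal number of trials for every $k$ and $s$. Finally, when the joint distribution has a density bounded away from zero and infinity, no finite number of trials suffices, and the shortest achievable bounds on the harm rate have length of order $1/m$.

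**Keywords**: Causal Inference, Chebyshev Systems, Continuous Outcomes, Data Fusion, Partial Identification

## 1. Introduction

An average treatment effect does not say how many people a treatment helps or harms. That question concerns the joint distribution of the potential outcomes $(Y^0,Y^1)$, as do probabilities of causation (Tian and Pearl 2000) and the distribution of individual effects (Heckman et al. 1997). One trial reveals only the two marginals, so the usual answer is a bound (Fan and Park 2010).

Wu and Mao (2025) showed that several trials can give point identification. They assume that the law of $Y^1$ given $Y^0$ is common to $m$ trials. Their Theorems 1 and 2 identify the joint distribution of a $k$-category outcome when the $m\times k$ matrix of control probabilities has rank $k$. This requires one trial per category and excludes continuous outcomes. Shahn and Madigan (2025) add covariates and replace trials by strata, but retain the rank condition. Wu and Wang (2026) list continuous outcomes as an open direction.

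In this article, we ask exactly when the assumptions of Wu and Mao identify the joint distribution. We make three contributions. First, we give a necessary and sufficient condition (Theorem 1). Full rank is needed only on certain sets of untreated values, which are defined from the observed distributions. Under nondegeneracy conditions that full column rank implies, the result covers categorical, continuous and mixed outcomes. A companion criterion covers every categorical design.

Second, we show that the number of trials is governed by the number $s$ of untreated values that can lead to one treated value. For standard families of control distributions, $2s$ trials suffice however many values the outcome takes (Theorem 2). We determine the smallest number that any design can achieve (Theorem 3).

Third, we treat joint distributions with a positive density. These are never identified, and we find the optimal rate at which the sharp bounds on the harm rate shrink with $m$ (Theorem 4).

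Our arguments draw on the comparison of experiments (Blackwell 1953). Wang and Zhang (2022) study kernels that carry several given distributions to several others, and relate them to martingale couplings. Their analysis of two-way transport covers the case $s=1$. Our local sets are modeled on the irreducible components of martingale transport (Beiglböck and Juillet 2016; Obłój and Siorpaes 2017; De March and Touzi 2019). Nutz et al. (2022) characterize uniqueness of martingale couplings on the line, which corresponds to $m=2$. For finite state spaces, Mascherpa et al. (2025) give an algebraic uniqueness criterion for a transition matrix estimator; their explicit sufficient condition requires $m\ge k$. Botvinick-Greenhouse and Yang (2026) recover a deterministic map, within a class of maps, from finitely many distributions. Our treatment of atoms uses a theorem of Whiteley (1989).

Section 2 gives the setup and Section 3 the identification criterion. Section 4 counts trials, Section 5 treats densities, Section 6 gives an estimator, and Section 7 concludes. Proofs are in the Supplementary Material.

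## 2. Setup

Let $A\in\{0,1\}$ be the treatment and $G\in\{1,\dots,m\}$ the trial. The potential outcomes $Y^0,Y^1$ take values in a Borel subset $\mathcal Y$ of a Euclidean space, and we observe $Y=Y^A$. We write $x$ for a value of $Y^0$ and $y$ for a value of $Y^1$. All sets and functions are Borel.

Let $P_g$ and $Q_g$ be the outcome distributions in the control and treated arms of trial $g$. We call $(P_1,\dots,P_m)$ the *design*. Define $P=m^{-1}\sum_gP_g$, $Q=m^{-1}\sum_gQ_g$, and

$$p(x)=\frac1m\Big(\frac{dP_g}{dP}(x)\Big)_{g=1}^m,\qquad q(y)=\frac1m\Big(\frac{dQ_g}{dQ}(y)\Big)_{g=1}^m .$$

We call these probability vectors *profiles*. With equally weighted trials, $p(x)$ is the distribution of the trial label among controls with outcome $x$.

For a measure $\mu$, let $\mu_E$ be its unnormalized restriction to $E$. Let $\#\mu$ be the least number of points on which $\mu$ is concentrated, with $\#\mu=\infty$ if no finite set suffices. We put $k=\#P$.

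## 3. Nonparametric Identification

### 3.1 Basic Assumptions

The following two assumptions are those of Wu and Mao (2025). They are maintained throughout.

**Assumption 1** (Randomization). For each $g$, $A\perp\!\!\!\perp(Y^0,Y^1)\mid G=g$ and $0<\mathbb P(A=1\mid G=g)<1$.

**Assumption 2** (Transportability). $Y^1\perp\!\!\!\perp G\mid Y^0$.

They imply that a single transition kernel $K$ satisfies

$$Q_g(B)=\int K(x,B)\,P_g(dx)\quad\text{for all }g\text{ and }B.\tag{1}$$

Write the pooled joint law as $\gamma(dx,dy)=P(dx)K(x,dy)=\gamma_y(dx)Q(dy)$. Then (1) is equivalent to

$$\int\gamma_y\,Q(dy)=P,\qquad \int p\,d\gamma_y=q(y)\quad\text{for $Q$-almost every }y.\tag{2}$$

We call the laws satisfying (2) *compatible* and denote their set by $\Gamma$. Each $\gamma\in\Gamma$ gives trial-specific laws $m\,p_g(x)\gamma(dx,dy)$ that obey Assumption 2, reproduce the data, and average to $\gamma$. Hence the joint distributions $\mathbb P(Y^0,Y^1\mid G=g)$ are *identifiable* if and only if $\Gamma$ has one element.

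We use two nondegeneracy conditions. Before checking them, one may discard any trial whose control distribution is a linear combination of the others, since its equation in (1) is redundant.

**Condition 1** (General position). There is a set $\mathcal X$ with $P(\mathcal X)=1$ such that any $m$ or fewer distinct points of $\mathcal X$ have linearly independent profiles.

For atoms $x$ of $P$ and $y$ of $Q$, the unknown $\gamma\{(x,y)\}$ enters (2) with coefficient vector $a_{xy}=(e_x,\ e_y\otimes p(x))$, where $e_x$ and $e_y$ are coordinate vectors.

**Condition 2** (Generic atoms). (i) At least one of $P$ and $Q$ has finitely many atoms. (ii) A finite family of the vectors $a_{xy}$ is linearly independent whenever it is so for some choice of the vectors $p(x)\in\mathbb R^m$.

Condition 2 is automatic if $P$ or $Q$ is atomless. Given Condition 1, it is also automatic if $P$ has at most $m$ atoms, as for a zero-inflated continuous outcome. Section 4.1 lists standard families that satisfy Condition 1.

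For a categorical outcome, both conditions hold for Lebesgue-almost every design, whatever $m$ and $k$ are. Indeed, they exclude only the zeros of finitely many nonzero polynomials, and they are unaffected by rescaling rows or columns of the design matrix.

### 3.2 Identifiability under a Local Rank Condition

For a convex function $\phi:\mathbb R^m\to\mathbb R$ and a set $E$ with $P(E)>0$, define

$$D(\phi)=\int\phi(p)\,dP-\int\phi(q)\,dQ,\qquad J_E(\phi)=\int_E\phi(p)\,dP-P(E)\,\phi(\bar p_E),$$

where $\bar p_E=\int_Ep\,dP/P(E)$. Both are nonnegative by Jensen's inequality. The first measures how much information about the trial label is lost in passing from $Y^0$ to $Y^1$. The second measures how much would be lost by merging $E$ into one category.

We say that $E$ is *blurred* if, for some $\epsilon>0$,

$$D(\phi)\ge\epsilon J_E(\phi)\quad\text{for all convex }\phi.\tag{3}$$

We also collect the treated values whose profiles can be formed by mixing all of $E$:

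$$H(E)=\Big\{\int_Eh\,p\,dP:\ 0<\inf h\le\sup h<\infty\Big\},\qquad R(E)=\{y:q(y)\in H(E)\}.$$

These objects depend only on the observed distributions.

**Condition 3** (Local rank). Every blurred set $E$ satisfies $\#P_E\le m$ or $\#Q_{R(E)}\le1$.

Under Condition 1, $\#P_E\le m$ says that the design restricted to $E$ has full column rank. Condition 3 asks for this only on blurred sets that can produce two or more treated values.

**Theorem 1** (Exact criterion). *Under Assumptions 1–2, Condition 3 is necessary for identifiability of the joint distributions. Under Conditions 1–2, it is necessary and sufficient.*

Full column rank implies Conditions 1–3, so Theorem 1 contains Theorems 1 and 2 of Wu and Mao (2025).

The proof shows that, under Conditions 1–2, identification can fail in only one way. Some compatible law must dominate a positive multiple of $P_E\otimes Q_F$ with $\#P_E>m$ and $\#Q_F>1$. For a categorical outcome, this means that some compatible table has a strictly positive $(m+1)\times2$ subtable. If $P$ and $Q$ are atomless, it means that a blurred set exists.

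Sufficiency fails if either nondegeneracy condition is simply dropped.

**Example 1** (Without Condition 1). Let $P_1=N(0,1)$, $P_2=N(0,2)$ and $Y^1=Y^0$. Then $D\equiv0$, and a strictly convex $\phi$ shows that no set is blurred. Yet $Y^1=-Y^0$ gives the same data.

**Example 2** (Without Condition 2). Take three trials and six levels $u_i,v_i$, with $i$ counted modulo 3, and let

$$P_g(u_i)=\frac{1+3\,\mathbb I(g=i)}{10},\qquad P_g(v_i)=\frac{1+\mathbb I(g=i)}{10}.$$

Condition 1 holds. Choose three treated values $w_i$. Move $u_i$ to $w_{i\pm1}$ with probabilities $1/2\pm t$, and $v_i$ to $w_{i\pm1}$ with probabilities $1/2\mp3t$. Since $P_g(u_i)-3P_g(v_i)=-1/5$, all $|t|\le1/6$ give the same data.

Nevertheless Condition 3 holds. By (2), $\sum_j\int p_j(x)\mathbb I(y=w_j)\,d\gamma$ is constant on $\Gamma$, and here it equals $\int\min_jp_j\,dP$. So no compatible law moves $u_j$ or $v_j$ to $w_j$, and no compatible table has a positive $4\times2$ subtable. By Section S1.1, a failure of Condition 3 would produce one.

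### 3.3 Extension to Arbitrary Categorical Designs

For a categorical outcome, the exceptional designs can be handled as well. Ignore levels of probability zero, and let $\mathcal S$ be the union of $E\times R(E)$ over all blurred sets $E$.

**Proposition 1** (Categorical outcome). *Let $\mathcal Y$ be finite. For every design, $\Gamma$ has dimension $|\mathcal S|-\operatorname{rank}\{a_{xy}:(x,y)\in\mathcal S\}$. In particular, the joint distributions are identifiable if and only if these vectors are linearly independent.*

## 4. The Number of Trials

### 4.1 Identifiability of Sparse Transitions

In this section the outcome is real-valued. We strengthen Condition 1 by fixing a sign.

**Condition 4** (Chebyshev design). There is a set $\mathcal X\subseteq\mathbb R$ with $P(\mathcal X)=1$ and $|\mathcal X|\ge m$ such that $\det\{p(x_1),\dots,p(x_m)\}$ is nonzero and has the same sign for all $x_1<\dots<x_m$ in $\mathcal X$.

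Condition 4 holds when $k\ge m$ and $dP_g/dP_1\propto\exp\{\theta_gt(x)\}$, with distinct $\theta_g$ and strictly monotone $t$ (Karlin and Studden 1966). The baseline $P_1$ is arbitrary. This includes normal location, binomial, Poisson and continuous proportional hazards families.

We call $\gamma$ *$s$-sparse* if $\#\gamma_y\le s$ for almost every $y$. A finer notion is useful for ordinal outcomes. The *index* $\iota(S)$ of $S\subseteq\mathcal X$ is the greatest length of an increasing sequence in $\mathcal X$ whose odd-numbered terms lie in $S$. Clearly $|S|\le\iota(S)\le2|S|$.

**Theorem 2** (Real-valued outcome). *Suppose that Assumptions 1–2 and Condition 4 hold. If, for almost every $y$, the true $\gamma_y$ is concentrated on a set of index at most $m$, then the joint distributions are identifiable. In particular, they are identifiable if the true law is $s$-sparse and $m\ge2s$.*

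The uniqueness is among all compatible laws, including those with densities. Sparsity is therefore not a restriction that the analyst imposes. When it holds, the observed distributions reveal it.

**Example 3** (Latent response types). Let $Y^1=T_U(Y^0)$, where $U\in\{1,\dots,s\}$ is unobserved, $U\perp\!\!\!\perp G\mid Y^0$, and each $T_j$ is one-to-one. Then $2s$ trials suffice. The maps and the type probabilities are unknown, and the latter may depend on $Y^0$. Rank preservation is a special case of $s=1$.

**Example 4** (Ordinal outcome). If treatment moves the outcome by at most $b$ levels, the index is at most $2b+2$. If treatment either leaves the outcome unchanged or raises it by one level, the index is at most 2, and two trials suffice for every $k$. For instance, let

$$P_1=(.4,.3,.2,.1),\quad P_2=(.1,.2,.3,.4),\quad Q_1=(.2,.35,.25,.2),\quad Q_2=(.05,.15,.25,.55).$$

The only solution of (1) raises each of the first three levels by one with probability $1/2$ and makes no other move.

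### 4.2 The Minimal Number of Trials

Let $m^*(k,s)$ be the least $m$ for which some design with $\#P=k$ identifies every $s$-sparse law.

**Theorem 3** (Minimal number of trials). *For $2\le k\le\infty$ and every integer $s\ge1$,*

$$m^*(k,s)=\begin{cases}k,&k\le s+1,\\ \min(2s,\,k-1),&k\ge s+2.\end{cases}$$

The lower bound applies to every design, with no regularity condition. Thus $k$ trials are required exactly when the transition is almost unrestricted, and $2s$ is optimal whenever $k>2s$.

For continuous outcomes we can also bound the number of trials needed for each individual law.

**Corollary 1** (Continuous outcome). *Let $\mathcal Y=\mathbb R$, let $P$ and $Q$ be atomless, and suppose that Condition 4 holds. Let $s\le\infty$ be the essential supremum of $\#\gamma_y$ under the true law.*

*(a) The joint distributions are identifiable if $m\ge2s$, and are not identifiable if $m\le s$.*

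*(b) Suppose that $s<\infty$ and that, on a set of positive $Q$-probability, $\gamma_y$ has atoms $x_1(y)<\dots<x_s(y)$, each strictly increasing in $y$. Then the joint distributions are identifiable if and only if $m\ge2s$.*

*(c) For each such design with $m\ge2$, some identifiable law with atomless $Q$ has $s=m-1$.*

Parts (b) and (c) show that both thresholds in (a) are sharp. For $m=2$, part (a) gives a one-number criterion: identification holds if and only if $\int\|p\|^2dP=\int\|q\|^2dQ$. Indeed, the difference of the two sides is $\int\|p(x)-q(y)\|^2d\gamma$, which vanishes exactly when $s=1$.

### 4.3 Comparison with Support Restrictions and Moment Problems

Koch and Imai (2026) characterize the known support restrictions that identify a categorical joint distribution from one study. An example is $Y^1-Y^0\in\{0,1\}$ (Hashimoto et al. 2026). Those results do not need Assumption 2, but the support must be specified in advance. Theorem 2 uses Assumption 2 and learns the support.

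It is classical that $2s+1$ Chebyshev moments determine a measure with $s$ atoms among all nonnegative measures (Karlin and Studden 1966; see also Donoho and Tanner 2005). Applied to each $\gamma_y$, this gives identification with $2s+1$ trials. With $2s$ moments, a single $\gamma_y$ is in general not determined. Theorem 2 reaches the optimal count by using the first equation in (2), which ties the different $y$ together. For moves of at most $b$ levels, the sparsity count gives $4b+3$ trials, whereas Theorem 2 gives $2b+2$.

## 5. Extension to Transitions with a Density

By Corollary 1, point identification for continuous outcomes requires a singular joint law. When the law has a density, we instead ask how fast the sharp bounds shrink. Let $W$ be the length of the interval of compatible values of the harm rate $\mathbb P(Y^1<Y^0\mid G=1)$.

**Theorem 4** (Length of the sharp bounds). *Let $\mathcal Y=[0,1]$, and let $(Y^0,Y^1)$ have density $f$ in trial 1.*

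*(a) If $f\ge\kappa>0$, then $W\ge\kappa/(8m)$ for every design.*

*(b) If $f\le\Lambda$ and $dP_g/dP_1\propto e^{\theta_gx}$ with distinct $\theta_g\in[-\Theta,\Theta]$, then $W\le(3e^{4\Theta}+42\Lambda)/m$.*

Exponential tilts therefore attain the best order in $m$ that any design can attain. In (b), only the true law is required to have a density.

## 6. Estimation

Divide $\mathcal Y$ into $N$ cells: its levels if it is finite, or equal intervals if $\mathcal Y=[0,1]$. Let $\hat P_g$ and $\hat Q_g$ be the row vectors of cell frequencies from independent samples in the two arms, and let $n$ be the smallest arm size. Let $\hat K$ minimize $\sum_g\|\hat P_gK-\hat Q_g\|_1$ over stochastic matrices. This is a linear program. We estimate the probability of the cell pair $(i,j)$ in trial $g$ by $\hat P_g(i)\hat K_{ij}$, representing intervals by their midpoints.

**Proposition 2** (Consistency). *Suppose that the joint distributions are identifiable. If $\mathcal Y$ is finite, the estimation error is $O_{\mathbb P}(n^{-1/2})$. If $\mathcal Y=[0,1]$, $N\to\infty$ and $N/n\to0$, the estimated distributions converge weakly, in probability, to the true ones.*

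## 7. Conclusion

Under transportable transition probabilities, full column rank can be replaced by a local rank condition that is necessary and sufficient for nondegenerate designs. Sparse transitions need $2s$ trials even for continuous outcomes. Transitions with a positive density admit only bounds, whose optimal length has order $1/m$.

We have not obtained an exact criterion for non-categorical outcomes that violate Condition 1 or 2. This leaves out typical continuous vector outcomes, and unbounded counts in both arms. Condition 3 remains necessary in those cases, and Theorem 2 still applies to counts. Confidence sets, and rates of estimation for continuous outcomes, also remain to be studied.

# Supplementary Material

## S1. Technical Proofs

Statements about $\gamma_y$ hold for $Q$-almost every $y$. We use the following published results.

**(R1)** (Strassen 1965). Let $\mu,\nu$ be compactly supported laws on $\mathbb R^m$ with $\int\phi\,d\mu\le\int\phi\,d\nu$ for all convex $\phi$. Then there are $V\sim\mu$ and $U\sim\nu$ with $\mathbb E(U\mid V)=V$.

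**(R2)** (Whiteley 1989). Let $C$ be a finite set of pairs $(x,y)$. Suppose that every nonempty $C'\subseteq C$, involving $i$ values of $x$ and $j$ values of $y$, satisfies $|C'|\le i+mj-m$. Then, for generic vectors $p(x)\in\mathbb R^m$, the vectors $(e_x,e_y\otimes p(x))$, $(x,y)\in C$, are linearly independent.

**(R3)** (Richter 1957). The mean of an integrable $\mathbb R^d$-valued function is a finite convex combination of its values, which may be taken on any given set of probability one.

**(R4)** (Rockafellar 1969). Call a nonzero vector of minimal support in a subspace of $\mathbb R^N$ a *circuit*. Every vector $v$ of the subspace is a sum of circuits whose nonzero entries have the same signs as the corresponding entries of $v$.

**(R5)** (Esseen's inequality; Feller 1971, Section XVI.3). Let $\mu,\mu'$ be laws on $[0,1]$ with characteristic functions $\varphi,\varphi'$, and let $\mu$ have density at most $b$. For every $T>0$, their distribution functions differ by at most

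$$\frac1\pi\int_{-T}^T\frac{|\varphi(\omega)-\varphi'(\omega)|}{|\omega|}\,d\omega+\frac{24b}{\pi T}.$$

**(R6)** (Hoffman 1952). The distance from a point to the nonempty solution set of a fixed finite system of linear inequalities is at most a constant times the largest violation.

### S1.1 Proof of Theorem 1

Call $(E,F)$ a *block* if $P(E)Q(F)>0$ and $\gamma\ge\epsilon P_E\otimes Q_F$ for some $\gamma\in\Gamma$ and $\epsilon>0$. Call it *large* if also $\#P_E>m$ and $\#Q_F>1$.

Write $\Sigma(\mu)=\int pp^\top d\mu$. Under Condition 1, this matrix is nonsingular if $\mu$ is concentrated on $\mathcal X$ and $\#\mu\ge m$, because a hyperplane through the origin contains the profiles of at most $m-1$ points.

The convex cone $H(E)$ is relatively open in the range of $\Sigma(P_E)$. Indeed, let $z=\int_Ehp\,dP\in H(E)$. For $z'$ in that range, the function

$$h_{z'}=h+p^\top\Sigma(P_E)^+(z'-z)\tag{S1}$$

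satisfies $\int_Eh_{z'}p\,dP=z'$, where $^+$ denotes the pseudo-inverse. For $z'$ near $z$, it is uniformly bounded and bounded away from zero.

**Lemma S1.** *For every design, the following hold.*

*(a) If $(E,F)$ is a block, then $E$ is blurred.*

*(b) If $E$ is blurred, then $(E,F)$ is a block for some $F$.*

*(c) If $(E,F)$ is a block, there are blocks $(E,F_j)$ with $F_1\subseteq F_2\subseteq\cdots$ and $R(E)\subseteq\bigcup_jF_j$.*

*(d) If a large block exists, then $\Gamma$ has more than one element.*

*Proof.* (a) For $y\in F$ we have $\gamma_y\ge\epsilon P_E$. Replace this part of $\gamma_y$ by a point of mass $\epsilon P(E)$ and profile $\bar p_E$. The mean profile is still $q(y)$, so Jensen's inequality gives $\int\phi(p)\,d\gamma_y-\phi(q(y))\ge\epsilon J_E(\phi)$. For $y\notin F$, the left side is nonnegative. Integrating gives $D(\phi)\ge\epsilon Q(F)J_E(\phi)$.

(b) Take $\epsilon\le1$ in (3). Adjoin a point $*$ with $p(*)=\bar p_E$, and put $P^*=P-\epsilon P_E+\epsilon P(E)\delta_*$. Then (3) says that $\int\phi(q)\,dQ\le\int\phi(p)\,dP^*$. By (R1), there is a pair $(U,V)$ with $\mathbb E(U\mid V)=V$, where $U$ has the law of $p$ under $P^*$ and $V$ has the law of $q$ under $Q$.

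Given $(U,V)$, draw $X$ from $P^*(\cdot\mid p=U)$ and, independently, $Y$ from $Q(\cdot\mid q=V)$. Then $\mathbb E\{p(X)\mid Y\}=q(Y)$. Whenever $X=*$, replace it by an independent draw from $P_E/P(E)$. The resulting law lies in $\Gamma$ and dominates $\epsilon P_E\otimes\beta$, where $\beta\ll Q$ is the law of $Y$ given $X=*$. Take $F=\{d\beta/dQ>1/2\}$.

(c) Cover $H(E)$ by countably many neighborhoods on which the functions (S1) are uniformly bounded and bounded away from zero. By induction, it suffices to enlarge $F$ by $B=\{y:q(y)\in O\}\setminus F$ for one such neighborhood $O$.

For $y\in B$, put $\sigma_y=h_{q(y)}P_E-\gamma_y$, so that $\int p\,d\sigma_y=0$. Add $\eta\sigma_y$ to $\gamma_y$ for $y\in B$. Subtract $\eta Q(F)^{-1}\int_B\sigma_{y'}Q(dy')$ from $\gamma_y$ for $y\in F$. This preserves (2). For small $\eta>0$, the new conditional laws dominate a fixed positive multiple of $P_E$ on $F\cup B$.

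(d) Since $\#P_E>m$, there is a bounded $h$ with $hP_E\ne0$ and $\int_Ehp\,dP=0$. Since $\#Q_F>1$, there is a bounded $c$ with $cQ_F\ne0$ and $\int_Fc\,dQ=0$. Then $\gamma+\eta(hP_E)\otimes(cQ_F)\in\Gamma$ for all small $\eta$. ∎

**Lemma S2.** *Let $\gamma\in\Gamma$ and $Q(F)>0$, with $\Sigma(\gamma_y)$ nonsingular for $y\in F$. Suppose that there are constants $0<c\le C$ and a measurable family of measures $\alpha_y$ such that*

$$c\gamma_y\le\alpha_y\le C\gamma_y\ \text{ on }F,\qquad \int p\,d\alpha_y\text{ is constant on }F.\tag{S2}$$

*Put $\rho=\int_F\gamma_yQ(dy)$ and $E_n=\{d\rho/dP>1/n\}$. Then $(E_n,F)$ is a block for large $n$, and $Q\{F\setminus R(E_n)\}\to0$. Moreover, a family satisfying (S2) always exists after $F$ is replaced by a suitable subset of positive measure.*

*Proof.* Let $\bar\alpha=Q(F)^{-1}\int_F\alpha_yQ(dy)$. On $F$, replace $\gamma_y$ by $\gamma_y+(\bar\alpha-\alpha_y)/C$. This preserves (2), and the new conditional laws dominate $c\rho/C$. The first claim follows.

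Since $\rho\le P$ and $\Sigma(\rho)$ is nonsingular, so is $\Sigma(P_{E_n})$ for large $n$. For these $n$, the cones $H(E_n)$ are open. They increase with $n$: if $z\in H(E_n)$, then $z-\eta\int_{E_{n+1}\setminus E_n}p\,dP\in H(E_n)$ for small $\eta>0$, and hence $z\in H(E_{n+1})$. Their union $H$ is thus an open convex cone.

Any linear functional that is nonnegative on $H$ is nonnegative at $p(x)$ for $\rho$-almost every $x$. Countably many such functionals determine $\bar H$. Hence $p\in\bar H$ holds $\gamma_y$-almost everywhere, for almost every $y\in F$. Suppose that such a $y$ has $q(y)\notin H$. Then some $a\ne0$ is nonnegative on $\bar H$ and satisfies $a^\top q(y)\le0$. By (2), $a^\top p=0$ holds $\gamma_y$-almost everywhere, contradicting nonsingularity. So $q(y)\in H$, which proves the second claim.

For the last claim, define $h_{y,z}=1+p^\top\Sigma(\gamma_y)^{-1}\{z-q(y)\}$, so that $\int h_{y,z}\,p\,d\gamma_y=z$. For each $y\in F$, some rational vector $z$ satisfies $\|\Sigma(\gamma_y)^{-1}\{z-q(y)\}\|\le1/2$. Hence one $z$ works on a subset of positive measure. On that subset, $1/2\le h_{y,z}\le3/2$, and we take $\alpha_y=h_{y,z}\gamma_y$. ∎

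*Proof of Theorem 1.* If Condition 3 fails, Lemma S1(b) and (c) give a large block. Identifiability then fails by Lemma S1(d). This proves necessity.

Now assume Conditions 1–2, and let $\gamma',\gamma''\in\Gamma$ be distinct. Steps 1–3 produce a large block, and Step 4 shows that Condition 3 fails. Put $\gamma=(\gamma'+\gamma'')/2$ and $\sigma_y=(\gamma'_y-\gamma''_y)/2$. Then

$$|\sigma_y|\le\gamma_y,\qquad\int p\,d\sigma_y=0,\qquad\int\sigma_y\,Q(dy)=0.$$

The set $B=\{y:\sigma_y\ne0\}$ has positive measure. By Condition 1, $\#|\sigma_y|>m$ on $B$.

**Step 1: $Q_B$ has a nonzero atomless part.** Apply Lemma S2 to a suitable subset $F$ of $B$ that contains no atoms. We have $\#\rho>m$, since otherwise almost every $\gamma_y$ with $y\in F$ would be concentrated on $m$ points. Thus $\#P_{E_n}>m$ for large $n$, and $(E_n,F)$ is a large block.

**Step 2: Reduction to a finite array.** We may now assume that $B$ consists of atoms of $Q$. For $y\in B$, the law $\gamma_y$ has a density $r_y$ with respect to $P$. Suppose that, for some distinct $y,y'\in B$, the restriction of $P$ to $\{r_y>0,\ r_{y'}>0\}$ is not concentrated on $m$ points. Then $E=\{\min(r_y,r_{y'})>1/n\}$ and $F=\{y,y'\}$ form a large block for large $n$.

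Otherwise, each such overlap consists of at most $m$ atoms, up to a null set. Away from the atoms of $P$, the measures $Q\{y\}\sigma_y$ are then mutually singular and sum to zero, so they vanish there.

Let $S$ be the support of the array $\Delta_{xy}=Q\{y\}\sigma_y\{x\}$. Each nonempty column has more than $m$ entries, each nonempty row has at least two, and two columns share at most $m$ rows. If $P$ has finitely many atoms, the columns are distinct subsets of a finite set. If $Q$ has finitely many atoms, every nonempty row lies in one of finitely many finite overlaps. By Condition 2(i), $S$ is finite. Moreover, $\sum_S\Delta_{xy}a_{xy}=0$, and $\gamma$ is positive on $S$.

**Step 3: Filling a rectangle.** Choose a minimal $C\subseteq S$ whose vectors $a_{xy}$ are dependent. Let $I$ and $J$ be its sets of rows and columns. As above, $|I|>m$ and $|J|\ge2$. All vectors $a_{xy}$ with $(x,y)\in I\times J$ lie in the space

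$$\mathcal V=\Big\{(r,c)\in\mathbb R^I\times(\mathbb R^m)^J:\ \sum_xr_xp(x)=\sum_yc_y\Big\},\qquad\dim\mathcal V=|I|+m|J|-m.$$

By Condition 2(ii) and (R2), some nonempty $C'\subseteq C$ violates the count in (R2). The same dimension bound, applied to the rows and columns of $C'$, shows that $C'$ is dependent. Hence $C'=C$ and $|C|-1\ge\dim\mathcal V$.

By minimality, the vectors indexed by $C$ have rank $|C|-1$, so they span $\mathcal V$. There is therefore an array $\Delta'$ on $I\times J$ that equals 1 outside $C$ and satisfies $\sum\Delta'_{xy}a_{xy}=0$. For small $\eta>0$, the law $\gamma+\eta\Delta'$ belongs to $\Gamma$ and is positive on $I\times J$. So $(I,J)$ is a large block.

**Step 4: A large block violates Condition 3.** Now let $\gamma\in\Gamma$ satisfy $\gamma\ge\epsilon P_E\otimes Q_F$ for a large block $(E,F)$. The matrix $\Sigma(P_E)$ is nonsingular, and hence so is $\Sigma(\gamma_y)$ on $F$. For small $\eta>0$, the measures

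$$\alpha_y=\eta\gamma_y+\{1-\eta\,p^\top\Sigma(P_E)^{-1}q(y)\}P_E$$

satisfy $\eta\gamma_y\le\alpha_y\le(\eta+2/\epsilon)\gamma_y$ and $\int p\,d\alpha_y=\int_Ep\,dP$. Lemma S2 therefore applies to the whole of $F$.

For large $n$, the set $E_n$ is blurred by Lemma S1(a). It has $\#P_{E_n}>m$ because $\rho\ge\epsilon Q(F)P_E$. Finally, $\#Q_{R(E_n)}>1$ because $\#Q_F>1$ and $Q\{F\setminus R(E_n)\}\to0$. Thus Condition 3 fails. ∎

### S1.2 Proof of Proposition 1

Let $\gamma\in\Gamma$, and let $E$ be the support of $\gamma_y$. Then $(E,\{y\})$ is a block and $y\in R(E)$. By Lemma S1(a), every compatible law is therefore supported on $\mathcal S$.

Conversely, Lemma S1(b) and (c) give, for each blurred $E$, a compatible law that is positive on $E\times R(E)$. The average of these laws is positive on all of $\mathcal S$. Hence $\Gamma$ has the same dimension as the solution space of $\sum_{\mathcal S}\Delta_{xy}a_{xy}=0$. ∎

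### S1.3 Proof of Theorem 2

Fix $x_1<\dots<x_N$ in $\mathcal X$, and let $\mathcal N=\{v:\sum_iv_ip(x_i)=0\}$. By Condition 4 and Cramer's rule, the circuits of $\mathcal N$ have exactly $m+1$ nonzero entries, with alternating signs. Call a circuit *positive* if its first nonzero entry is positive.

Let $\lambda_i$ be a positive circuit on $x_i,\dots,x_{i+m}$. These vectors are independent. By counting dimensions, those supported in a run of consecutive points form a basis of the vectors of $\mathcal N$ supported in that run. The next argument is the knot insertion device of spline theory.

**Lemma S3.** *If the negative entries of $v\in\mathcal N$ lie in a set of index at most $m$, then $v$ is a nonnegative combination of the $\lambda_i$.*

*Proof.* Decompose $v$ by (R4). If one of the circuits began with a negative entry, its $m+1$ points would contradict the bound on the index. It therefore suffices to treat a positive circuit $\lambda$, with support $C$ say.

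We use induction on the number of points $x_i$ between $\min C$ and $\max C$. If $C$ is consecutive, we are done. Otherwise, insert a point $x\notin C$ lying between its ends. Let $\lambda'$ and $\lambda''$ be positive circuits on $C\cup\{x\}$ with its last and first point removed, respectively. They span the vectors of $\mathcal N$ supported on $C\cup\{x\}$, so $\lambda=a\lambda'+b\lambda''$.

Evaluation at $\min C$ gives $a>0$. At $\max C$, both $\lambda$ and $\lambda''$ have sign $(-1)^m$, so $b>0$. The induction hypothesis applies to $\lambda'$ and $\lambda''$. ∎

*Proof of Theorem 2.* Let $\gamma$ be the true law and let $\gamma'\in\Gamma$. Fix $t\in\mathbb R$ and put

$$M(y)=\int_{x>t}p\,d(\gamma'_y-\gamma_y).$$

By (2), $\int M\,dQ=0$. Suppose that $M$ is not almost everywhere zero. Applying (R3) to $(M,\|M\|)$ gives finitely many $y_j$ and weights $w_j>0$ such that $\sum_jw_jM(y_j)=0$ and some $M(y_j)\ne0$. The $y_j$ can be chosen outside all the exceptional null sets.

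By (R3) again, replace each $\gamma'_{y_j}$ by a finitely supported law on $\mathcal X$ with the same integrals of $p$ and $p\,\mathbb I(x>t)$. Each $\gamma_{y_j}$ is already finitely supported. The differences $v_j=\gamma'_{y_j}-\gamma_{y_j}$ now lie in $\mathcal N$ for a common finite set of points. By Lemma S3, $v_j=\sum_ic_{ji}\lambda_i$ with $c_{ji}\ge0$.

Let $v=\sum_jw_jv_j$. Since $\sum_jw_jM(y_j)=0$, the restrictions of $v$ to $\{x>t\}$ and to $\{x\le t\}$ both lie in $\mathcal N$. Therefore $v$ has coefficient zero on every $\lambda_i$ whose support meets both sets. The $c_{ji}$ are nonnegative, so the same holds for each $v_j$. It follows that $M(y_j)=0$ for all $j$, a contradiction.

Thus $M=0$ almost everywhere. Summing its coordinates gives $\gamma'_y(t,\infty)=\gamma_y(t,\infty)$. Taking all rational $t$ gives $\gamma'=\gamma$. ∎

### S1.4 Proof of Theorem 3

**Upper bounds.** For finite $k$, a full-rank design gives $m^*\le k$. If $2s\le k$, tilt any law $\mu$ with $\#\mu=k$ by $e^{g\arctan x}$, for $g=1,\dots,2s$. Theorem 2 then gives $m^*\le2s$.

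If $s+2\le k<\infty$, label the levels $1,\dots,k$ and take $P_g=(\delta_g+\delta_k)/2$ for $g<k$. Let $K\ne K'$ solve (1). Then $K(g,\cdot)-K'(g,\cdot)=K'(k,\cdot)-K(k,\cdot)$ for all $g<k$. This common difference has a nonzero positive part, which each $K(g,\cdot)$ with $g<k$ dominates. So $\#\gamma_y\ge k-1>s$ with positive probability under $K$. Every $s$-sparse law is therefore identified, and $m^*\le k-1$.

**Lower bounds.** Call $v\ne0$ *balanced* on $x_1,\dots,x_r$ if $\sum_iv_ip(x_i)=0$ and $v$ has at most $s$ entries of each sign. Profiles sum to one, so every nonzero dependency has entries of both signs. In particular, if $m<k\le s+1$, any nonzero dependency among the $k$ profiles is balanced.

If $m<\min(2s,k-1)$, put $r=m+2\le\min(2s+1,k)$. Any $r$ points carry a balanced vector. This is the linear van Kampen–Flores theorem (see Matoušek 2003), and the proof is short. The dependencies form a space of dimension at least two, so its unit sphere is connected. The vectors with more than $s$ positive entries and those with more than $s$ negative entries form two disjoint open sets, exchanged by $v\mapsto-v$. These sets cannot cover the sphere.

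Suppose first that the points can be chosen among the atoms of $P$. Pick points $y_+$ and $y_-$ at which $v$ is positive and negative. Move all points with $v_i>0$ to $y_+$, move all points with $v_i<0$ to $y_-$, and leave every other value unchanged. This law $\gamma$ is $s$-sparse. For small $\eta>0$, the law $\gamma-\eta\,v\otimes(\delta_{y_+}-\delta_{y_-})$ is also compatible.

Otherwise $P$ has a nonzero atomless part, and $\mathcal Y$ is uncountable. Draw $\mathbf x=(x_1,\dots,x_r)$ from $P^r$. Let $v(\mathbf x)$ be the lexicographically least balanced vector with $\max_i|v_i|=1$. It is a semialgebraic, hence Borel, function of the profiles.

Choose $i$ uniformly and set $Y^0=x_i$. Set a label $Z$ equal to the sign of $v_i$ with probability $|v_i|$, and equal to $i$ otherwise. Let $Y^1$ encode $(\mathbf x,Z)$ through a Borel injection into $\mathcal Y$. The resulting law is $s$-sparse and has first marginal $P$.

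Since $\sum_iv_i^+p(x_i)=\sum_iv_i^-p(x_i)$, exchanging the labels $+$ and $-$ leaves every $Q_g$ unchanged. It changes the joint law, because the $x_i$ are distinct with positive probability. ∎

### S1.5 Proof of Corollary 1

(a) The first claim is Theorem 2. If $m\le s$, then $\Sigma(\gamma_y)$ is nonsingular on a set of positive measure. Lemma S2 gives a block, which is large because $P$ and $Q$ are atomless. Apply Lemma S1(d).

(b) Let $m<2s$. Shrink the given set, keeping positive measure, so that fixed rational numbers separate $x_1(y),\dots,x_s(y)$. Split it into a lower part $B_1$ and an upper part $B_2$, both of positive measure. For $y\in B_1$ and $y'\in B_2$,

$$x_1(y)<x_1(y')<x_2(y)<\dots<x_s(y)<x_s(y').$$

Let $\lambda_{yy'}$ be the positive circuit on the first $m+1$ of these points, with the largest scale for which $\lambda_{yy'}^+\le\gamma_y$ and $\lambda_{yy'}^-\le\gamma_{y'}$. Subtract $\int_{B_2}\lambda_{yy'}Q(dy')$ from $\gamma_y$, and add $\int_{B_1}\lambda_{yy'}Q(dy)$ to $\gamma_{y'}$. The new measures are nonnegative and satisfy (2). For $y\in B_1$, the mass at $x_1(y)$ has strictly decreased, so the law is different.

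(c) Put $s=m-1$, let $F_P$ be the distribution function of $P$, and let

$$Y^1=T(Y^0),\qquad T(x)=\operatorname{dist}\{sF_P(x),2\mathbb Z\}.$$

Then $Q$ is uniform on $[0,1]$. For almost every $t\in(0,1)$, the law $\gamma_t$ has $s$ atoms $x_1<\dots<x_s$ in $\mathcal X$, and $T-t$ changes sign across each of them. By Condition 4, with a suitable choice of sign, the function

$$\ell(x)=\pm\det\{p(x_1),\dots,p(x_s),p(x)\}$$

satisfies $\ell\cdot(T-t)>0$ almost everywhere under $P$. Since $\ell$ is linear in $p$, every solution $K$ of (1) satisfies

$$\int\ell(x)\big[\mathbb I\{T(x)>t\}-K(x,(t,\infty))\big]P(dx)=0.$$

The integrand is nonnegative, so the bracket vanishes almost everywhere. A countable dense set of such $t$ determines $K$. ∎

### S1.6 Proof of Theorem 4

(a) Let $f_0\ge\kappa$ be the density of $P_1$. Let $\mathcal X_0$ be a set of full Lebesgue measure on which $K(x,dy)=f(x,y)\,dy/f_0(x)$. Divide $[0,1]$ into intervals $I_1,\dots,I_{2m}$ of length $\delta=1/(2m)$. Call $i$ *good* if some function $h_i$, constant on each interval, satisfies

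$$|h_i|\le1,\qquad h_i=1\text{ on }I_i,\qquad\int_{\mathcal X_0}\frac{h_i}{f_0}\,dP_g=0\quad\text{for all }g.$$

Any $m+1$ intervals carry a nonzero solution of these $m$ equations. Dividing it by its entry of largest absolute value shows that one of these $m+1$ indices is good. Hence at least $m$ indices are good.

Let $c_i$ equal $1$ on the left half of $I_i$, $-1$ on the right half, and $0$ elsewhere. Put $\Delta(x,y)=\sum_{i\text{ good}}h_i(x)c_i(y)$, so that $|\Delta|\le1$. For $x\in\mathcal X_0$, replace $K(x,dy)$ by $\{f(x,y)\pm\kappa\Delta(x,y)\}\,dy/f_0(x)$. Both kernels solve (1).

The function $x\mapsto\int_0^xc_i(y)\,dy$ is a triangle supported on $I_i$, with area $\delta^2/4$. The two harm rates therefore differ by

$$2\kappa\iint_{y<x}\Delta(x,y)\,dy\,dx\ \ge\ 2\kappa m\,\frac{\delta^2}{4}=\frac{\kappa}{8m}.$$

(b) Let $f_1$ be the density of $Q_1$. Let $\mu_y$ and $\mu'_y$ be the laws of $Y^0$ given $Y^1=y$ in trial 1, under the truth and under another compatible law. Write $dP_g/dP_1=b_ge^{\theta_gx}$, where $\theta_1=0$. By (1), the integral of $b_ge^{\theta_gx}$ under either $\mu_y$ or $\mu'_y$ equals $(dQ_g/dQ_1)(y)$. So the entire function

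$$\Phi(\zeta)=\int e^{\zeta x}\,d(\mu_y-\mu'_y)$$

vanishes at $\theta_1,\dots,\theta_m$.

When $\operatorname{Re}\zeta\le\Theta$, we have $|\Phi^{(m)}(\zeta)|\le2e^\Theta$. The divided difference of $\Phi$ at $\theta_1,\dots,\theta_m,i\omega$ is an average of $\Phi^{(m)}/m!$ over the convex hull of these points. Therefore

$$|\Phi(i\omega)|\le\frac{2e^\Theta}{m!}\prod_g|i\omega-\theta_g|\le\frac{2e^\Theta}{m!}\,|\omega|\,(|\omega|+\Theta)^{m-1}.$$

Taking $T=m/e$ and using $m!\ge(m/e)^m$, we obtain

$$\int_{-T}^T\frac{|\Phi(i\omega)|}{|\omega|}\,d\omega\le\frac{4e^\Theta}{m}\Big(1+\frac{e\Theta}{m}\Big)^m\le\frac{4e^{4\Theta}}{m}.$$

The law $\mu_y$ has density at most $\Lambda/f_1(y)$. By (R5),

$$\big|\mu_y(y,1]-\mu'_y(y,1]\big|\le\frac{4e^{4\Theta}}{\pi m}+\frac{24e\Lambda}{\pi mf_1(y)}.$$

Integrating against $f_1$ shows that every compatible harm rate is within $(4e^{4\Theta}+24e\Lambda)/(\pi m)$ of the truth. Doubling this distance gives the result. ∎

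### S1.7 Proof of Proposition 2

Let $L(K)$ be the objective with population cell probabilities. Let $\varepsilon_n$ be the total $\ell_1$ error of the $2m$ frequency vectors, so that $\varepsilon_n=O_{\mathbb P}(\sqrt{N/n})$. The empirical and population objectives differ uniformly by at most $\varepsilon_n$. Hence $L(\hat K)\le\min L+2\varepsilon_n$. For finite $\mathcal Y$, we have $\min L=0$, and (R6) gives the claim.

For $\mathcal Y=[0,1]$, let $\bar p_g$ be the cellwise $P$-average of $p_g$. The matrix $K_{ij}=\gamma(I_i\times I_j)/P(I_i)$, completed arbitrarily on null cells, gives

$$\min L\le m\sum_g\|p_g-\bar p_g\|_{L^1(P)}\to0.$$

So $L(\hat K)\to0$ in probability.

Consider any sequence $K_N$ with $L(K_N)\to0$, viewed as kernels that are constant on cells and supported on midpoints. The laws $\gamma_N=P(dx)K_N(x,dy)$ are relatively compact. They share the first marginal $P$, and $p_g$ can be approximated in $L^1(P)$ by continuous functions. Hence $\gamma_N\to\gamma^*$ along a subsequence implies $mp_g\gamma_N\to mp_g\gamma^*$.

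Since $L(K_N)\to0$, the second marginal of $mp_g\gamma^*$ is $Q_g$. Thus $\gamma^*\in\Gamma$, and so $\gamma^*=\gamma$. Finally, for $K_N=\hat K$, the estimator differs from $mp_g\gamma_N$ by a rounding of at most $1/N$ and a total variation error of at most $\varepsilon_n$. ∎
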